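\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\ce}{\mathcal E}
\newcommand{\cl}{\mathcal L}
\allowdisplaybreaks

\title{Tur\'an density of stars in hypergraphs of every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $r$-uniform \emph{$k$-star} $S_k^{(r)}$, also called a daisy, consists of all $r$-sets formed by a fixed $(r-2)$-set and two of $k$ further vertices. Lamaison and Wu, and then Lin and Zhou, found the Tur\'an density of large $3$-uniform stars in uniformly dense hypergraphs. We study the unrestricted Tur\'an density, in every uniformity. For prime powers $q$ we prove that
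\[
\pi\bigl(S^{(r)}_{q+2}\bigr)=1-\frac1q-\frac1{q^2}+\frac1{q^4}+O(q^{-5})\qquad\text{uniformly for } r\ge5,
\]
with similar formulas for $r=3,4$. For $r\ge4$ these formulas characterize prime powers: for every other large $q$, the density is smaller by $\Omega(q^{-4})$. The lower bound comes from a new construction, which improves on that of Ellis, Ivan and Leader for every prime power. For the original daisy $S_4^{(r)}$ it raises their bound from $0.288\ldots$ to $0.340\ldots$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Tur\'an density} $\pi(F)$ of an $r$-uniform hypergraph (or $r$-graph) $F$ is the limit, as $n\to\infty$, of the largest edge density of an $F$-free $r$-graph on $n$ vertices. It is known for very few $F$ when $r\ge3$. Erd\H os and S\'os~\cite{ES} introduced a variant in which the host must be dense on all large vertex sets, and this \emph{uniform} Tur\'an density has proved more accessible. It is now known even for the tetrahedron~\cite{Bucic,KKLLSW}.

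Stars illustrate the difference between the two problems. The \emph{$k$-star} $S_k^{(r)}$ has a \emph{stem} $A$ of $r-2$ vertices, further vertices $v_1,\dots,v_k$, and the edges $A\cup\{v_i,v_j\}$ for $i<j$. Reiher, R\"odl and Schacht~\cite{RRS} showed that the uniform Tur\'an density of $S_k^{(3)}$ is at least $\frac{k^2-5k+7}{(k-1)^2}$. Equality was proved by Lamaison and Wu~\cite{LW} for $k\ge48$ and by Lin and Zhou~\cite{LZ} for $k\ge9$. Here we return to the unrestricted question, which goes back to the work of Bollob\'as, Leader and Malvenuto~\cite{BLM} on daisies and the hypercube.

\begin{problem}\label{prob}
Estimate $\pi(S_k^{(r)})$ and its limit as $r\to\infty$.
\end{problem}

Write $k=q+2$. Bollob\'as, Leader and Malvenuto conjectured that the limit is zero. Ellis, Ivan and Leader~\cite{EIL} disproved this by using the bases of $\F_q^r$, which give
\begin{equation}\label{eq:EIL}
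\lim_{r\to\infty}\pi\bigl(S^{(r)}_{q+2}\bigr)\ge\prod_{i\ge1}(1-q^{-i})=1-\frac1q-\frac1{q^2}+O(q^{-5})
\end{equation}
for prime powers $q$. Van der Pol, Walsh and Wigal~\cite{PWW} proved that this construction is optimal among basis hypergraphs of matroids, and Luo~\cite{Luo} proved that it is optimal for the minimum positive codegree. For $r=3$, Goldwasser's iterated blow-up of a projective plane of order $q$ has density $q^2/(q^2+q+2)$; see~\cite{HHLZZ}. In the other direction, Hou, Hou, Liu, Zeng and Zhang~\cite{HHLZZ} proved a bound for $r=3$ which passes to all larger $r$:
\[
\pi\bigl(S^{(r)}_{q+2}\bigr)\le1-\frac1{q+1}-\frac1{12(q+1)^2}=1-\frac1q+\frac{11}{12q^2}+O(q^{-3}).
\]
These bounds already differ in the term of order $q^{-2}$.

We determine all terms up to order $q^{-4}$, for all $r$ at once. Put
\[
P_r(q):=1-\frac1q-\frac1{q^2}+
\begin{cases}
3q^{-3}-q^{-4},&r=3,\\
5q^{-4},&r=4,\\
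q^{-4},&r\ge5.
\end{cases}
\]

\begin{theorem}\label{thm:main}
There are absolute constants $C,c,q_0>0$ such that the following hold for all integers $r\ge3$ and $q\ge q_0$.
\begin{enumerate}
\item We have $\pi(S^{(r)}_{q+2})\le P_r(q)+Cq^{-5}$.
\item If $q$ is a prime power, then $\pi(S^{(r)}_{q+2})\ge P_r(q)-Cq^{-5}$.
\item If $q$ is not a prime power and $r\ge4$, then $\pi(S^{(r)}_{q+2})\le P_r(q)-cq^{-4}$.
\end{enumerate}
\end{theorem}

Since the constants do not depend on $r$, the theorem also applies to the limit in Problem~\ref{prob}. In particular, the bound~\eqref{eq:EIL} falls short of the truth by $(1+o(1))q^{-4}$. Our construction improves on it for small $q$ as well.

\begin{theorem}\label{thm:lower}
For every prime power $q$,
\[
\lim_{r\to\infty}\pi\bigl(S^{(r)}_{q+2}\bigr)\ge\left(1+\frac{q^3}{(q-1)(q^2-1)(q^4-1)}\right)\prod_{i\ge1}(1-q^{-i}).
\]
In particular, $\pi(S_4^{(r)})>0.34$ for every $r$.
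\end{theorem}

Part (iii) of Theorem~\ref{thm:main} shows that the arithmetic condition in these constructions belongs to the Tur\'an problem itself. It is reminiscent of the theorem of Geelen and Nelson~\cite{GN}, by which prime powers govern the number of points in a matroid of large rank with no long line as a minor. Our host hypergraphs, however, are arbitrary.

For the upper bound we take a random edge and a random vertex, and ask which vertices of the edge the new vertex can replace. The pigeonhole principle forces many of these exchanges to fail together, much as in Kung's bound~\cite{Kung} for matroids. We show that such failures cost edges in the links. For part (iii), we show that near equality produces a sharply $2$-transitive permutation group of degree $q$.

Section~\ref{sec:prelim} gives the construction and reduces Theorem~\ref{thm:main} to two statements about dense star-free hypergraphs. These are proved in Section~\ref{sec:main}, using two estimates for a single link whose proofs are in Section~\ref{sec:links}. Section~\ref{sec:remarks} discusses what remains open.

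\section{Preliminaries}\label{sec:prelim}

Throughout the paper we write
\[
\eps:=1/q,\qquad m:=q+1,\qquad\beta:=1-1/m,
\]
and $[m]:=\{1,\dots,m\}$. Implied constants are absolute. The vertex links of an $S_k^{(r+1)}$-free hypergraph are $S_k^{(r)}$-free, so averaging gives
\begin{equation}\label{eq:monotone}
\pi\bigl(S_k^{(r+1)}\bigr)\le\pi\bigl(S_k^{(r)}\bigr).
\end{equation}

\subsection{The lower-bound construction}

Let $q$ be a prime power, let $r\ge3$, and let $R=\F_q[[x]]$ be the ring of formal power series. We say that $v_1,\dots,v_r\in R^r$ form an \emph{edge of level $j\ge0$} if
\[
R^r/\langle v_1,\dots,v_r\rangle\cong(R/x^jR)^2.
\]
The edges of level $0$ are those that reduce to a basis of $\F_q^r$, as in~\cite{EIL}. All the other levels can be added without creating a star.

\begin{lemma}\label{lem:free}
The edges of all levels together form an $S^{(r)}_{q+2}$-free hypergraph.
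\end{lemma}

\begin{proof}
We first show that any $r-1$ vectors of an edge determine its level $j$. Write $R^r/\langle v_1,\dots,v_{r-1}\rangle\cong R\oplus N$, where $N$ is the torsion submodule. The image of $v_r$ is not torsion, so $N$ embeds in $(R/x^jR)^2$, and the quotient by $N$ is cyclic. Hence $x^jN=0$. If $j\ge1$ and $x^{j-1}N=0$, then $N\subseteq x(R/x^jR)^2$ and the quotient is not cyclic. Thus $j$ is the least exponent with $x^jN=0$.

Consequently, all edges of a star with stem $A$ and further vertices $u_1,\dots,u_k$ have the same level $j$. Then $[a,b]:=x^{-2j}\det(A,u_a,u_b)$ is a unit of $R$ whenever $a\ne b$. The Pl\"ucker relation
\[
[1,2][a,b]=[1,a][2,b]-[1,b][2,a]
\]
shows that the ratios $[1,a]/[2,a]$ for $3\le a\le k$ reduce to distinct nonzero elements of $\F_q$. Therefore $k\le q+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and Theorem~\ref{thm:main}(ii)]
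Assign to $n$ vertices independent vectors of $R^r$ with uniformly random coefficients, each conditioned to be nonzero modulo $x$. Let $p_i$ be the probability that $r$ independent uniform nonzero vectors of $\F_q^r$ have rank $r-i$. A given $r$-set is an edge of level $0$ with probability $p_0$.

Suppose that its matrix has rank $r-2$ modulo $x$. After row and column operations over $\F_q$, the reduction is $\operatorname{diag}(1,\dots,1,0,0)$, and the higher coefficients are still uniform. The cokernel is that of the $2\times2$ Schur complement, which is uniform in $xR^{2\times2}$. For $j\ge1$, this complement is $x^j$ times an invertible matrix with probability $\eps^{4(j-1)}(1-\eps)(1-\eps^2)$. Summing over $j$ and using Lemma~\ref{lem:free}, we obtain
\begin{equation}\label{eq:lower}
\pi\bigl(S^{(r)}_{q+2}\bigr)\ge p_0+\frac{(1-\eps)(1-\eps^2)}{1-\eps^4}\,p_2.
\end{equation}

Put $b_i:=\prod_{j=1}^i(1-\eps^j)$. A uniform $r\times r$ matrix over $\F_q$ has rank $r-i$ with probability $\eps^{i^2}b_r^2/(b_i^2b_{r-i})$. The probability that it has rank $r-2$ and a zero row is at most $2r\eps^{r+2}$. Thus
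\[
p_0=\frac{b_r}{(1-\eps^r)^r},\qquad
p_2=\frac1{(1-\eps^r)^r}\left(\frac{\eps^4b_r^2}{b_2^2b_{r-2}}-O(r\eps^{r+2})\right).
\]
Letting $r\to\infty$ in~\eqref{eq:lower} proves Theorem~\ref{thm:lower}. For $q=2$ the limit is $\frac{53}{45}\prod_i(1-2^{-i})>0.34$, and this bounds every $\pi(S_4^{(r)})$ by~\eqref{eq:monotone}. Expanding in $\eps$ instead gives $p_0=P_r(q)-\eps^4+O(\eps^5)$ and $p_2=\eps^4+O(\eps^5)$, uniformly in $r\ge3$. This proves Theorem~\ref{thm:main}(ii).
\end{proof}

\subsection{Links and degree estimates}

From now on $q$ is a large integer, $r\in\{3,4,5\}$, and $H$ is an $S^{(r)}_{q+2}$-free $r$-graph on a finite set $V$. Let $\mu$ be the uniform probability measure on $V$. Random vertices are independent and uniform, and sets of tuples are measured with the product measure. Juxtaposition denotes concatenation of tuples. A tuple belongs to $H$ if its entries are distinct and form an edge. Let $\lambda$ be the probability that a random $r$-tuple belongs to $H$.

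Fix $\theta:=10^{-2}$ and $\eta:=10^{-6}$. For an $(r-1)$-tuple $S$, put $N(S):=\{v:Sv\in H\}$ and $d(S):=\mu(N(S))$. We call $S$ \emph{rich} if $d(S)\ge1-\theta$, and \emph{poor} otherwise.

A \emph{stem} is an $(r-2)$-tuple $A$. Its \emph{link} $L_A$ is the graph on $V$ with edges $\{uv:Auv\in H\}$, and it is $K_{m+1}$-free. Let $e_A(Y,Y')$ be the measure of the adjacent pairs in $Y\times Y'$. Tur\'an's theorem gives
\begin{equation}\label{eq:turan}
e_A(Y,Y)\le\beta\mu(Y)^2\qquad\text{for all }Y\subseteq V.
\end{equation}
Put $\lambda_A:=e_A(V,V)$, so that $\lambda=\E\lambda_A$. We call $A$ \emph{ordinary} if $\lambda_A\ge\beta-\eta$, and \emph{exceptional} otherwise.

For an ordinary stem $A$, let $F_A:=\{v:Av\text{ is rich}\}$ and $T_A:=V\setminus F_A$, and define
\[
t_A:=\mu(T_A),\qquad g_A:=e_A(T_A,F_A),\qquad D_A:=\beta(1-t_A)^2-e_A(F_A,F_A)\ge0.
\]
Let $Z_A$ be the measure of the triples $(u,v,y)\in F_A\times F_A\times V$ with $uv\in L_A$ and $uy,vy\notin L_A$. Let $W_A$ be the measure of those that also have $y\in F_A$. Clearly $Z_A\le t_A+W_A$. For exceptional $A$ we set these five quantities equal to zero.

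The next two lemmas bound the deficit $\beta-\lambda_A$ from below. They are proved in Section~\ref{sec:links}.

\begin{lemma}\label{lem:ordinary}
Let $A$ be an ordinary stem. Then $t_A\le10^{-3}$, $W_A\le D_A/30$, and
\[
\beta-\lambda_A\ge2Z_A+9W_A+2\beta t_A^2-2t_A^3+\theta(g_A+D_A).
\]
Moreover, there are a set $X_A\subseteq F_A$ with $\mu(X_A)\le20mD_A$ and a proper coloring $\chi_A\colon F_A\setminus X_A\to[m]$ of $L_A[F_A\setminus X_A]$, such that the non-adjacent ordered pairs with different colors have measure at most $2D_A$.
\end{lemma}

\begin{lemma}\label{lem:exceptional}
If $A$ is an exceptional stem, then
\[
\beta-\lambda_A\ge\beta\,\E_v\bigl(1-d(Av)\bigr)^2+\frac\eta4\lambda_A.
\]
\end{lemma}

Fix the colorings $\chi_A$ so that they do not depend on the order of the entries of $A$. If $A$ is exceptional, then $\chi_A$ is nowhere defined and $X_A=\emptyset$. An edge is a \emph{core edge} if, whenever it is written as $Auv$, both $\chi_A(u)$ and $\chi_A(v)$ are defined. All stems in a core edge are ordinary, and all its $(r-1)$-subsets are rich. Let $\lambda'$ be the probability that a random $r$-tuple is a core edge.

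For $S=(s_1,\dots,s_{r-1})$, let $U_S:=\{v:Sv\text{ is a core edge}\}$. The coloring $\chi_{S-s_i}$ is defined on $U_S$ and avoids the color of $s_i$ there, so it has $q$ possible values on $U_S$. The colorings with $i\le j$ therefore split $U_S$ into $q^j$ possibly empty sets, which we call the \emph{$j$-cells} of $S$. We use three measures of irregularity:
\begin{align*}
\ce&:=\E(g_A+D_A)+\E[\lambda_A;\ A\text{ exceptional}],\qquad
\Theta:=\E(t_A-\eps^2)^2,\\
\Phi&:=\sum_{j=2}^{r-1}\Phi_j,\qquad\text{where}\quad
\Phi_j:=\E_S\sum_{Q\text{ a $j$-cell of }S}\bigl(\mu(Q)-\eps^j\mu(U_S)\bigr)^2.
\end{align*}
Here $\E[f;\mathcal A]$ is the expectation of $f$ times the indicator of the event $\mathcal A$.

An edge outside the core can be written as $Auv$ with $A$ exceptional or $u\in T_A\cup X_A$. For ordinary $A$, the adjacent pairs meeting $T_A\cup X_A$ have measure at most $2g_A+t_A^2+40mD_A$. Hence
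\begin{equation}\label{eq:core}
\lambda-\lambda'=O(q\ce+\Theta+\eps^4).
\end{equation}

We can now state the two results that remain to be proved.

\begin{theorem}\label{thm:density}
If $\lambda\ge1-2\eps$, then $\lambda+\frac\eta{16}(\ce+\Theta+\Phi)\le P_r(q)+O(\eps^5)$.
\end{theorem}

\begin{theorem}\label{thm:rigid}
Let $r\in\{4,5\}$, and consider a sequence of pairs $(q,H)$ as above with $q\to\infty$ and $\lambda\ge P_r(q)-o(\eps^4)$. Then $q$ is a prime power for all but finitely many terms.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) was proved above. For the other parts we may assume $r\le5$, by~\eqref{eq:monotone} and because $P_r=P_5$ for $r\ge5$. Choose $H$ with $\lambda\ge\pi(S^{(r)}_{q+2})-\eps^5$. Since $P_r(q)>1-2\eps$, Theorem~\ref{thm:density} gives (i). If (iii) failed for every choice of $c$ and $q_0$, we would obtain a sequence contradicting Theorem~\ref{thm:rigid}.
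\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first prove Theorem~\ref{thm:density} by counting failed exchanges in two ways. We then use the cells as coordinates in a nearly extremal hypergraph, and finally extract a group from these coordinates.

\subsection{The density bound}

Choose $v_1,\dots,v_r,y$ at random. For $2\le j\le r$, let $\zeta_j$ be the probability that $v_1\cdots v_r$ is a core edge and that, for each $i\le j$, replacing $v_i$ by $y$ gives a tuple outside $H$. Put $\zeta_j:=0$ for $j>r$, and let $\tau:=\E t_A$.

\begin{lemma}\label{lem:cells}
For $2\le j\le r-1$ we have $\zeta_j-\zeta_{j+1}\ge\eps^j\lambda'^2(1+\tau)+\Phi_j$.
\end{lemma}

\begin{proof}
Let $S=(v_i)_{i\ne j+1}$, and suppose that $v_{j+1}$ and $y$ lie in the same $j$-cell of $S$. For each $i\le j$ they have the same color under $\chi_{S-v_i}$, so $y$ cannot replace $v_i$. On the other hand, both $Sv_{j+1}$ and $Sy$ are core edges. Therefore
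\[
\zeta_j-\zeta_{j+1}\ge\E_S\sum_Q\mu(Q)^2=\eps^j\,\E\mu(U_S)^2+\Phi_j.
\]
The set $U_S$ is empty when $S$ is poor, which has probability at least $\tau$. Since $\E\mu(U_S)=\lambda'$, the Cauchy--Schwarz inequality gives $\E\mu(U_S)^2\ge\lambda'^2/(1-\tau)$.
\end{proof}

By definition, $\zeta_2\le\E Z_A$. The next lemma shows that $\zeta_3$ and $\zeta_4$ come mostly from exceptional stems.

\begin{lemma}\label{lem:higher}
We have
\[
\zeta_3+\zeta_4\le9\,\E W_A+3\,\E t_A^3+\beta\,\E\bigl[(1-d(Av))^2;\ A\text{ exceptional}\bigr].
\]
\end{lemma}

\begin{proof}
Put $\xi:=3\,\E W_A+\E t_A^3$. Suppose that the event defining $\zeta_3$ holds, and let $C=v_4\cdots v_r$. If $Cv_iy$ is rich for some $i\le3$, then the other two of $v_1,v_2,v_3$ form with $y$ a triple counted by $W_{Cv_i}$. If none of these three tuples is rich and $Cy$ is ordinary, then $v_1,v_2,v_3\in T_{Cy}$. Thus the event holds with $Cy$ ordinary with probability at most $\xi$.

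Now suppose that $Cy$ is exceptional. The stem $Cv_1$ is ordinary, and $v_2v_3$ is an edge of its link lying outside $N(Cyv_1)$. By~\eqref{eq:turan},
\begin{equation}\label{eq:z3}
\zeta_3\le\xi+\beta\,\E\bigl[(1-d(Cuv))^2;\ Cu\text{ exceptional},\ Cv\text{ ordinary}\bigr],
\end{equation}
where $C$ is a random $(r-3)$-tuple and $u,v$ are random vertices. This proves the lemma for $r=3$.

For $r\ge4$, consider the event defining $\zeta_4$, and let $B=v_5\cdots v_r$. Apply the first paragraph to the triples $v_2v_3v_4$ and $v_1v_3v_4$. It shows that, apart from probability $2\xi$, both $Byv_1$ and $Byv_2$ are exceptional. Also, $v_3v_4$ is an edge of $L_{Bv_1v_2}$ lying outside $N(Byv_1v_2)$. With $By$ in the role of $C$, inequality~\eqref{eq:turan} gives
\[
\zeta_4\le2\xi+\beta\,\E\bigl[(1-d(Cuv))^2;\ Cu\text{ exceptional},\ Cv\text{ exceptional}\bigr].
\]
Adding this to~\eqref{eq:z3} finishes the proof.
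\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Put $\phi(t):=2\beta t^2-5t^3$ and $s:=\sum_{j=2}^{r-1}j\eps^j$. Averaging Lemmas~\ref{lem:ordinary} and~\ref{lem:exceptional} over $A$ and applying Lemma~\ref{lem:higher}, we get
\[
\beta-\lambda\ge2\zeta_2+\zeta_3+\zeta_4+\E\phi(t_A)+\frac\eta4\ce.
\]
Since $r\le5$, we have $2\zeta_2+\zeta_3+\zeta_4\ge\sum_{j=2}^{r-1}j(\zeta_j-\zeta_{j+1})$. Since $\phi''\ge2$ on $[0,10^{-3}]$, we have $\E\phi(t_A)\ge\phi(\eps^2)+\phi'(\eps^2)(\tau-\eps^2)+\Theta$. Lemma~\ref{lem:cells} now yields
\begin{equation}\label{eq:master}
\beta-\lambda\ge s\lambda'^2(1+\tau)+\phi(\eps^2)+\phi'(\eps^2)(\tau-\eps^2)+\frac\eta4(\ce+\Theta+\Phi).
\end{equation}

By~\eqref{eq:core}, replacing $\lambda'$ by $\lambda$ in~\eqref{eq:master} costs $O(\eps\ce+\eps^2\Theta+\eps^6)$. Moreover,
\[
\tau+\ce\ge\E Z_A\ge\zeta_2\ge\eps^2\lambda'^2,
\]
so $\tau\ge\eps^2-O(\eps^3+\ce+\Theta)$. The coefficient of $\tau$ in~\eqref{eq:master} is nonnegative and $O(\eps^2)$. Hence replacing $\tau$ by $\eps^2$ costs $O(\eps^5+\eps^2\ce+\eps^2\Theta)$. Both $s\lambda^2\eps^2$ and $\phi(\eps^2)$ equal $2\eps^4+O(\eps^5)$. For large $q$ we conclude that
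\[
\lambda+s\lambda^2+4\eps^4+\frac\eta8(\ce+\Theta+\Phi)\le\beta+O(\eps^5).
\]

Write $P=P_r(q)$. Using $P^2=1-2\eps-\eps^2+O(\eps^3)$, we find for each of $r=3,4,5$ that
\[
P+sP^2+4\eps^4=1-\eps+\eps^2-\eps^3+\eps^4+O(\eps^5)=\beta+O(\eps^5).
\]
Subtracting gives $\frac\eta8(\ce+\Theta+\Phi)\le(P-\lambda)\bigl(1+s(P+\lambda)\bigr)+O(\eps^5)$. The factor $1+s(P+\lambda)$ lies in $[1,2]$, and dividing by it proves the theorem.
\end{proof}

\subsection{Coordinates in a nearly extremal hypergraph}

Assume the hypotheses of Theorem~\ref{thm:rigid}. By Theorem~\ref{thm:density}, Lemma~\ref{lem:ordinary} and~\eqref{eq:core},
\[
\ce+\Phi_2+\Phi_3=o(\eps^4),\qquad\E\mu(X_A)=o(\eps^3),\qquad\lambda-\lambda'=o(\eps^3).
\]
For a random stem $A$ and random vertices $u,v,w$, each of the following rules fails with probability at most $2\ce=o(\eps^4)$.
\begin{itemize}
\item[(R1)] If $\chi_A(u)$ and $\chi_A(v)$ are defined and different, then $Auv\in H$.
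\item[(R2)] If $Au$ is rich and $Av$ is poor, then $Auv\notin H$.
\item[(R3)] If $Auv$ is a core edge and $Auw,Avw\notin H$, then $Aw$ is poor.
\end{itemize}

If $r=5$, we choose one random vertex, adjoin it to every tuple below, and omit it from the notation. Thus stems are written as pairs for both values of $r$.

Choose $a_1,a_2,a_3,y,z$ at random. By Markov's inequality, the following hold with high probability, that is, with probability $1-o(1)$.
\begin{itemize}
\item Any four of the five vertices form a core edge, and any two form a stem $A$ with $\mu(X_A)=o(\eps^3)$.
\item Any three, in any order, form a tuple $S$ with $\mu(U_S)=1-o(1)$ and $\mu(N(S)\setminus U_S)=o(\eps^3)$, for which the sums defining $\Phi_2$ and $\Phi_3$ are $o(\eps^4)$. In particular, every $2$-cell of $S$ has measure $(1+o(1))\eps^2$.
\item The vertices $w$ that violate a rule together with some of the five chosen vertices have measure $o(\eps^4)$. The same holds for pairs $(w,w')$.
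\end{itemize}
Fix $a_1,a_2,a_3$, and the omitted vertex, so that all this holds with high probability over $y$ and $z$. Call $y$ \emph{typical} if the listed properties that do not involve $z$ hold.

On $U:=U_{a_1a_2a_3}$ we have three coordinates
\[
f_1:=\chi_{a_2a_3},\qquad f_2:=\chi_{a_1a_3},\qquad f_3:=\chi_{a_1a_2},
\]
with values in sets $\Omega_1,\Omega_2,\Omega_3$ of size $q$. Prescribing two coordinates gives a \emph{cell}, and prescribing all three gives a \emph{box}. The bound on the sum defining $\Phi_3$ has two consequences. Only $o(q^2)$ boxes have measure below $\eps^3/2$, and the box of a random vertex is within $o(1)$ of uniform in total variation.

For typical $y$, put $h_i:=\chi_{ya_i}$. The next lemma says that the color classes of $h_3$ look like the lines through one point of an affine plane.

\begin{lemma}\label{lem:pencil}
Let $y$ be typical. The $(f_1,f_2)$-cells other than the cell of $y$ can be labeled so that, on their union, $h_3$ equals the label outside a set of measure $o(\eps^2)$. For each of the $q-1$ colors other than $h_3(a_1)$ and $h_3(a_2)$, the cells with this label form, together with the cell of $y$, the graph of a bijection $\Omega_1\to\Omega_2$.
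\end{lemma}

\begin{proof}
When applying the rules, we disregard the vertices and pairs that violate them.

Suppose that $w\in U$ and $ya_3w$ is poor. By (R2), neither $ya_3a_1w$ nor $ya_3a_2w$ is an edge, so (R1) places $w$ in the cell of $y$. Thus $h_3$ is defined on the other cells outside a set of measure $o(\eps^3)$.

Let $w,w'$ lie in the same cell. Then $a_3wa_1w',a_3wa_2w'\notin H$, so $a_3ww'$ is poor by (R3). If $h_3(w)$ and $h_3(w')$ were defined and different, then $ya_3ww'\in H$ by (R1). This contradicts (R2), because $ya_3w$ is rich. Hence the pairs within a cell that receive two different colors have total measure $o(\eps^4)$. Label each cell by its most frequent color. In each cell, the measure of such pairs is at least the colored mass times the mass of the minority colors. The colored mass is $(1+o(1))\eps^2$, so the total minority mass is $o(\eps^2)$. This proves the first assertion.

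If $f_2(w)=f_2(y)$, then $a_1a_3yw\notin H$. By (R1), all labeled cells in the row $f_2=f_2(y)$ therefore have label $h_3(a_1)$. The other rows lie in $N(ya_1a_3)$ by (R1), and hence in $U_{ya_1a_3}$ up to measure $o(\eps^3)$. Their labels differ from $h_3(a_1)$. Two cells of such a row cannot share a label, since the $(f_2,h_3)$-cells of $U_{ya_1a_3}$ have measure $(1+o(1))\eps^2$. So each of these rows uses every label except $h_3(a_1)$ exactly once. The same holds for columns with $a_2$ in place of $a_1$, and the second assertion follows.
\end{proof}

Let $\cl_3(y)$ be this family of $q-1$ bijections. Their graphs share the cell of $y$ and are otherwise disjoint. By symmetry, $h_1$ gives a family $\cl_1(y)$ of bijections $\Omega_2\to\Omega_3$, and $h_2$ gives a family $\cl_2(y)$ of bijections $\Omega_1\to\Omega_3$. Call a vertex of a labeled cell \emph{$i$-regular} for $y$ if its color under $h_i$ equals that label.

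With high probability, $y$ and $z$ are typical, differ in all three coordinates, and are $i$-regular for each other for all $i$. In that case, let $\sigma_i(y,z)$ be the member of $\cl_i(y)$ through the cell of $z$.

\begin{lemma}\label{lem:compose}
With high probability, $\sigma_i(y,z)=\sigma_i(z,y)$ for $i=1,2,3$, and
\[
\sigma_2(y,z)=\sigma_1(y,z)\circ\sigma_3(y,z).
\]
\end{lemma}

\begin{proof}
Take a cell of $\sigma_i(y,z)$ other than those of $y$ and $z$. It contains a vertex $w$ that is $i$-regular for both $y$ and $z$ and violates no rule. Since $\chi_{ya_i}(w)=\chi_{ya_i}(z)$, we have $yza_iw\notin H$. Then $\chi_{za_i}(w)=\chi_{za_i}(y)$ by (R1), so the cell belongs to $\sigma_i(z,y)$. This proves the symmetry.

Now fix a typical $y$. Each pair $(\sigma,\sigma')\in\cl_3(y)\times\cl_1(y)$ defines a \emph{line}, consisting of the $q-1$ boxes $(j,\sigma j,\sigma'\sigma j)$ with $j\ne f_1(y)$. These lines are disjoint. Call a box on a line \emph{thin} if its vertices that are $i$-regular for all $i$ have measure below $\eps^3/4$. There are $o(q^2)$ thin boxes, so the lines containing one cover $o(q^3)$ boxes. With high probability, the line through $z$ therefore has no thin box.

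In each box of this line, choose a vertex $w$ that is $i$-regular for all $i$ and violates no rule. Then $h_1(w)=h_1(z)$ and $h_3(w)=h_3(z)$, so $yza_1w,yza_3w\notin H$. By (R3), the tuple $yzw$ is poor. By (R2), $yza_2w\notin H$. By (R1), $h_2(w)=h_2(z)$. Thus $\sigma_2(y,z)$ maps $f_1(w)$ to $f_3(w)$. It also maps $f_1(y)$ to $f_3(y)$, so the identity holds on all of $\Omega_1$.
\end{proof}

\subsection{Completion of the proof}

It remains to turn Lemma~\ref{lem:compose} into a group. We first show that only about $q^2$ bijections of each kind matter. We then use the standard argument that the approximate symmetries of an almost closed set form a subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix $i$. For a bijection $\sigma$, let $Y_\sigma$ be the set of typical $y$ with $\sigma\in\cl_i(y)$. Then
\[
\sum_\sigma\mu(Y_\sigma)\le q,\qquad\mu(Y_\sigma)\le(1+o(1))\eps,\qquad\sum_\sigma\mu(Y_\sigma)^2\ge1-o(1).
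\]
The second bound holds because $Y_\sigma$ lies in $q$ cells. The third holds because $y,z\in Y_{\sigma_i(y,z)}$ with high probability, by Lemma~\ref{lem:compose}. Let $\Sigma_i$ be the set of $\sigma$ with $\mu(Y_\sigma)\ge(1-\gamma)\eps$, where $\gamma\to0$ sufficiently slowly. The three bounds give $\sum_{\sigma\notin\Sigma_i}\mu(Y_\sigma)^2=o(1)$. Hence $|\Sigma_i|\le(1+o(1))q^2$, and $\sigma_i(y,z)\in\Sigma_i$ with high probability.

The boxes of $y$ and $z$ are almost uniformly distributed over $q^6$ possibilities, and each value of $(\sigma_3(y,z),\sigma_1(y,z))$ is compatible with at most $q^2$ of them. Therefore every set $\Gamma$ of pairs of bijections satisfies
\begin{equation}\label{eq:spread}
\Pr\bigl[(\sigma_3(y,z),\sigma_1(y,z))\in\Gamma\bigr]\le|\Gamma|q^{-4}+o(1).
\end{equation}
By Lemma~\ref{lem:compose}, at least $(1-o(1))q^4$ pairs $(\sigma,\sigma')\in\Sigma_3\times\Sigma_1$ thus have $\sigma'\sigma\in\Sigma_2$. It follows that $\Sigma_1$ and $\Sigma_3$ have size $(1+o(1))q^2$. It also follows that there is a set $\Sigma'\subseteq\Sigma_1$ of size $(1-o(1))q^2$ such that $|\sigma'\Sigma_3\cap\Sigma_2|\ge(1-o(1))q^2$ for all $\sigma'\in\Sigma'$. By~\eqref{eq:spread}, we have $\sigma_1(y,z)\in\Sigma'$ with high probability.

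For a permutation $\alpha$ of $\Omega_2$, put $\omega(\alpha):=|\alpha\Sigma_3\cap\Sigma_3|/|\Sigma_3|$. Then
\[
\omega(\alpha^{-1})=\omega(\alpha),\qquad\omega(\alpha\alpha')\ge\omega(\alpha)+\omega(\alpha')-1,\qquad\sum_\alpha\omega(\alpha)=|\Sigma_3|.
\]
Fix $\sigma_0\in\Sigma'$ and let $K:=\sigma_0^{-1}\Sigma'$. We have $\omega=1-o(1)$ on $K$, so the sum of $\omega$ outside $K$ is $o(q^2)$. Hence the set $G:=\{\alpha:\omega(\alpha)\ge1/2\}$ contains $K$ and has size $(1+o(1))q^2$. If $\alpha\in G$, then $\omega\ge1/3$ on all of $\alpha K$, so $\alpha K$ meets $K$. Thus $\alpha\in KK^{-1}$ and $\omega(\alpha)=1-o(1)$. This shows that $G$ is closed under multiplication, so it is a group.

Each member of $\cl_1(y)$ equals $\sigma_1(y,z)$ for a set of $z$ of measure at most $(1+o(1))\eps$. So, with high probability over $y$, more than half of $\cl_1(y)$ lies in $\Sigma'$. For such a vertex $y$, fix $\sigma\in\cl_1(y)\cap\Sigma'$ and let $\sigma'$ range over the same set. The permutations $\sigma^{-1}\sigma'$ belong to $G$, fix $f_2(y)$, and send any other point to more than $(q-1)/2$ different points. The stabilizer of $f_2(y)$ is therefore transitive on the remaining points. This holds for at least two values of $f_2(y)$, so $G$ is $2$-transitive.

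Finally, $|G|$ is a multiple of $q(q-1)$ and is less than $2q(q-1)$. Hence $G$ is sharply $2$-transitive. By a classical theorem of Jordan (see~\cite[Section~3.4]{DM}), the degree of a finite sharply $2$-transitive group is a prime power.
\end{proof}

\section{Proofs of the two link estimates}\label{sec:links}

We use a weighted form of the Caro--Wei inequality. Suppose that a graph has nonnegative vertex weights $\kappa(v)$ and that every clique has weight at most $m$. Let $\bar d(v)$ count the vertices not adjacent to $v$, including $v$ itself. Then
\begin{equation}\label{eq:CW}
\sum_v\kappa(v)/\bar d(v)\le m.
\end{equation}
Indeed, in a random order, the vertices that precede all their other non-neighbors form a clique, and the left side is its expected weight.

\begin{proof}[Proof of Lemma~\ref{lem:ordinary}]
We drop the subscript $A$, except in $\lambda_A$.

\smallskip
\noindent\textbf{Step 1: $t$ and $D$ are small.}
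Put $\ell(v):=1-d(Av)>0$. By~\eqref{eq:CW} with unit weights, $\E[1/\ell]\le m$. Hence
\[
\E\frac{(\ell-1/m)^2}{\ell}\le\E\ell-\frac1m=\beta-\lambda_A\le\eta.
\]
On $T$ the integrand is at least $\ell-2/m\ge\theta/2$, so $t\le2\eta/\theta<10^{-3}$. The vertices of $T$ have normalized degree below $1-\theta$, and therefore
\[
D\le\beta(1-t)^2-\lambda_A+2t(1-\theta)\le\beta-\lambda_A\le\eta.
\]

\smallskip
\noindent\textbf{Step 2: a partition of $F$.}
This step is F\"uredi's stability argument~\cite{Furedi}. Let $F_1:=F$. Given $F_i$, let $F_{i+1}$ be the neighborhood in $F_i$ of a vertex of maximum degree in $L[F_i]$, or the empty set if $F_i$ is empty. Put $V_i:=F_i\setminus F_{i+1}$. Since $L$ is $K_{m+1}$-free, the sets $V_1,\dots,V_m$ partition $F$.

Let $I$ be the measure of the adjacent ordered pairs within a part, and let $M$ be the measure of the non-adjacent ordered pairs in different parts. Summing the inequalities $e(V_i,V_i)+e(V_i,F_{i+1})\le\mu(V_i)\mu(F_{i+1})$ gives $I\le M/2$. With $f:=\mu(F)$ and $\Delta:=\sum_i(\mu(V_i)-f/m)^2$, we have
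\[
D=\Delta+M-I\ge\Delta+M/2.
\]
Thus $I\le D$, $M\le2D$, and $p:=\max_i\mu(V_i)\le1/m+\sqrt\eta\le1/500$.

Classify the triples $(u,v,y)$ counted by $W$ according to whether the part of $y$ contains neither, one or both of $u,v$. The non-neighbors of $y\in F$ have measure at most $\theta$, so
\[
W\le\theta M+2pM+pI\le(2\theta+5p)D\le D/30.
\]

\smallskip
\noindent\textbf{Step 3: the coloring.}
Take a maximal matching among the edges inside the parts, and let $X$ be its vertex set. Giving color $i$ to $V_i\setminus X$ defines a proper coloring. The non-adjacent pairs with different colors have measure at most $M\le2D$.

To bound $\mu(X)$, let $Q_v$ be the matching edge containing $v$ if $v\in X$, and let $Q_v:=\{v\}$ otherwise. Form an auxiliary graph on $F$ by joining $u$ and $v$ when they lie in different parts and $Q_u$ is complete to $Q_v$ in $L$. With the weights $\kappa(v)=|Q_v|$, every clique has weight at most $m$. The non-adjacent ordered pairs of this graph have measure at most $f^2/m+\Delta+4M\le f^2/m+8D$. By~\eqref{eq:CW} and the Cauchy--Schwarz inequality, $\bigl(\sum_v\sqrt{\kappa(v)}\bigr)^2\le m\sum_v\bar d(v)$. After normalizing, this gives
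\[
\bigl(f+(\sqrt2-1)\mu(X)\bigr)^2\le f^2+8mD.
\]
As $f\ge1/2$, we get $\mu(X)\le20mD$.

\smallskip
\noindent\textbf{Step 4: the deficit.}
For $y\in T$, let $b(y)\le1-\theta$ be the measure of its neighborhood in $F$. By~\eqref{eq:turan}, the adjacent pairs in $F$ that avoid this neighborhood have measure at most
\[
\beta\bigl(1-t-b(y)\bigr)^2\le\beta(1-t)^2-\beta(1+\theta-2t)b(y)\le\beta(1-t)^2-(1+\theta/2)b(y).
\]
Integrating over $T$ gives $2Z\le2\beta t(1-t)^2-(2+\theta)g+2W$. On the other hand, $e(T,T)\le\beta t^2$ gives $\beta-\lambda_A\ge2\beta t(1-t)+D-2g$. Therefore
\[
\beta-\lambda_A\ge2Z+2\beta t^2(1-t)+\theta g+D-2W.
\]
Since $D\ge11W+\theta D$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exceptional}]
Expanding
\[
\E_{u,v}\bigl(\mathbf 1_{uv\in L_A}-d(Au)-d(Av)+\lambda_A\bigr)^2\ge0
\]
shows that the variance of $d(Av)$ is at most $\lambda_A(1-\lambda_A)/2$. Hence $\E_v(1-d(Av))^2\le(1-\lambda_A)(1-\lambda_A/2)$, and
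\[
\beta-\lambda_A-\beta\,\E_v\bigl(1-d(Av)\bigr)^2\ge\lambda_A\left(\frac{\beta(1-\lambda_A)}2-\frac1m\right).
\]
Since $1-\lambda_A>\eta$ and $q$ is large, the last factor is at least $\eta/4$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For large prime powers $q$, Theorem~\ref{thm:main} determines $\pi(S^{(r)}_{q+2})$ up to $O(q^{-5})$, but not exactly. The construction~\eqref{eq:lower} is not always optimal: for $r=3$, Goldwasser's is denser by a term of order $q^{-7}$. Our upper bound also needs $q$ to be large. It therefore says nothing about the conjecture $\pi(S_4^{(3)})=1/2$ of~\cite{BLM}, or about the uniform Tur\'an densities of the small stars left open in~\cite{LZ}.

The hypothesis $r\ge4$ in part (iii) supplies the third coordinate in Lemma~\ref{lem:compose}, just as the third dimension supplies Desargues' theorem in projective geometry. Extending (iii) to $r=3$ would be very hard. Goldwasser's construction works with any projective plane and has density $P_3(q)+O(q^{-5})$, so such an extension would show that every large finite projective plane has prime power order.

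For $r\ge4$, we expect the dependence on prime powers to appear two terms earlier than we can prove.

\begin{conjecture}
There is a constant $c>0$ such that, for every $r\ge4$ and every sufficiently large $q$ that is not a prime power,
\[
\pi\bigl(S^{(r)}_{q+2}\bigr)\le1-\frac1q-\frac{1+c}{q^2}.
\]
\end{conjecture}

At this scale the $3$-cells need not be evenly filled, and a proof would have to recover the group from a much sparser set of boxes.

\end{document}
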